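\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]

\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathcal A}
\newcommand{\Ev}{\mathcal E}
\newcommand{\indic}[1]{\mathbf 1\left(#1\right)}

\title{Counting False Alarms: a Short Proof for Online Selection\\ with a Budget of Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a recruiter interviews applicants from $K$ schools, ranks those of the same school for free, and can afford only $B$ checks across schools. How often does a threshold rule hire the best applicant? Benomar, Chzhen, Schreuder and Perchet computed the limit of this probability using concentration inequalities, a recursion on the budget, and an induction. We give a direct, one-page proof of their theorem. It shows that, up to an exponentially small error and an explicit factor, the success probability is the truncated mean of a sum of independent Bernoulli variables. The theorem is the Poisson limit of this expression.
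\end{abstract}

\section{Introduction}

In the secretary problem \citep{lindley,dynkin}, $N$ candidates arrive in random order, and one tries to stop on the best of them. Waiting until step $\alpha N$ and then taking the first candidate who beats all the previous ones succeeds with limiting probability $\alpha\log(1/\alpha)$, which equals $1/e$ at $\alpha=1/e$.

This rule presupposes that any two candidates can be compared. \citet{bcsp} studied a model with $K$ groups, in which only the rankings within groups are free, and at most $B$ comparisons across groups are allowed. Their main result for $K$ groups, Theorem~3.2 of their paper, is a closed formula for the limiting success probability of the single-threshold algorithm. Unexpectedly, the proportions of the groups do not appear in it, although the proof estimates the group sizes at every step. We give an argument in which these sizes are never estimated.

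\subsection{Contributions}

We reprove the theorem of \citet{bcsp} for every number of groups, budget, threshold and choice of proportions (Theorem~\ref{thm:main}).

The original proof, the only one we know of, conditions on a time-uniform concentration event for the group sizes. It then splits the success event according to the time of the first comparison, the group of the compared candidate, and the group of the best earlier candidate. This gives an approximate recursion, which is turned into an integral recursion and solved by induction on $B$.

Our proof uses none of these steps. It starts from the fact that, once every group has appeared, exactly $K$ of the first $t$ candidates lead their group, and exactly one of them leads overall. Reading the arrivals backward therefore gives independent trials, and the success probability follows from a single count. The whole argument is in Appendices~\ref{app:types}--\ref{app:main}. Its only other ingredient is the textbook Poisson limit for Bernoulli sums, which we also prove.

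The same argument improves the error term from $O(\sqrt{\log N/N})$ to $O(1/N)$, uniformly in $B$, and allows the groups to be correlated with the quality of the candidates.

\subsection{Related work}

\paragraph{Selection with several groups}
The multi-color secretary problem is due to \citet{correa}. The budget of comparisons, the algorithm studied here and the statement of Theorem~\ref{thm:main} are due to \citet{bcsp}. \citet{garrod} and \citet{ramsey} also consider mutually incomparable chains, with no budget and with the goal of selecting the top of any chain.

\paragraph{Records and backward analysis}
The independence of records in a random permutation is classical \citep{renyi}, and Lemma~\ref{lem:types} is a three-valued version of it with the usual backward proof. This style of analysis is common for matroid secretary problems. It underlies the forbidden sets of \citet{stv}, whose lower bound has the same form as the case $B=0$ of Theorem~\ref{thm:main}. The closest technique to ours is the labeling schemes of \citet{blsv}, also used by \citet{ortiz}. They add dummy elements to ensure full rank, and show that improving elements form a Poisson process with uniform labels in continuous time. Lemma~\ref{lem:types} is an elementary discrete counterpart for a partition matroid. By staying in discrete time, we need neither point processes nor a passage from a random sample size to the fixed threshold $\lfloor\alpha N\rfloor$. Finally, factoring out the probability of seeing no record, as we do for Lemma~\ref{lem:count}, is the device behind the odds theorem of \citet{bruss}.

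\section{Formal problem}\label{sec:setup}

Fix integers $K\ge2$ and $B\ge0$. A totally ordered set of $N$ candidates is presented in a uniformly random order $x_1,\dots,x_N$. Independently of this order and of each other, the candidates are placed in groups $G^1,\dots,G^K$, the group $G^k$ having probability $\lambda_k>0$. A given order and a given partition occur together with probability $\frac1{N!}\prod_k\lambda_k^{|G^k|}$. Hence \emph{the order remains uniform conditionally on the partition}.

Let $R_t$ be the rank of $x_t$ among $x_1,\dots,x_t$, and $r_t$ its rank among those of them in its own group, rank $1$ being the best. The value of $r_t$ is observed for free, whereas learning whether $R_t=1$ costs one unit of the budget $B$.

The \emph{single-threshold algorithm} $\A^B_T$ rejects $x_t$ unless $t\ge T$ and $r_t=1$. When both conditions hold and some budget is left, it pays one unit and selects $x_t$ if and only if $R_t=1$. When both hold and no budget is left, it selects $x_t$. It stops at its first selection, and it \emph{succeeds} if the selected candidate is the best of all $N$.

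\subsection{Additional notation}

Let $S_t=\{x_1,\dots,x_t\}$, viewed as an unordered set. For $t\ge K$, the \emph{shortlist} of $S_t$ consists of the best member of each group present in $S_t$. If some groups are missing, we complete it with the best remaining members of $S_t$, so that it always has exactly $K$ elements. It contains $\max S_t$. Each step $t\ge K$ has one of three \emph{types}:
\begin{enumerate}
\item a \emph{record}, if $x_t=\max S_t$;
\item a \emph{false alarm}, if $x_t$ is one of the $K-1$ other members of the shortlist of $S_t$;
\item \emph{idle}, otherwise.
\end{enumerate}
Let $\Ev_T$ be the event that all $K$ groups are present in $S_T$. By a union bound,
\begin{equation}\label{eq:missing}
\Pr(\Ev_T^c)\le\sum_{k=1}^K(1-\lambda_k)^T\;.
\end{equation}

\section{Single-threshold algorithm for $K$ groups}

We begin with the joint law of the types, which does not involve the proportions $(\lambda_k)_k$.

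\begin{lemma}\label{lem:types}
The types of the steps $K,\dots,N$ are independent. Step $t$ is a record with probability $1/t$, and a false alarm with probability $(K-1)/t$.
\end{lemma}

On $\Ev_T$, the algorithm succeeds exactly when the steps $T,\dots,N$ include a single record, with at most $B$ false alarms before it. Summing over the position of this record gives the following formula.

\begin{lemma}\label{lem:count}
Let $K\le T\le N$ and $Z=\xi_T+\dots+\xi_N$, where the $\xi_t$ are independent Bernoulli variables with parameters $p_t=\frac{K-1}{t-1}$. Then
\[
\left|\,\Pr(\A^B_T\text{ succeeds})-\frac{T-1}{(K-1)N}\,\E[\min(Z,B+1)]\,\right|\le\Pr(\Ev_T^c)\;.
\]
\end{lemma}

For $T=\lfloor\alpha N\rfloor$, the variable $Z$ is asymptotically Poisson, and the theorem follows.

\begin{theorem}[\citealp{bcsp}, Theorem 3.2]\label{thm:main}
For all $\alpha\in(0,1]$ and $B\ge0$, the probability that $\A^B_{\lfloor\alpha N\rfloor}$ succeeds converges, as $N\to\infty$, to
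\[
\varphi^B(\alpha):=\frac{\alpha^K}{K-1}\sum_{b=0}^B\left(\frac1{\alpha^{K-1}}-\sum_{\ell=0}^b\frac{\log(1/\alpha^{K-1})^\ell}{\ell!}\right)\;.
\]
Moreover, $\lim_{B\to\infty}\varphi^B(\alpha)=\alpha\log(1/\alpha)$.
\end{theorem}

The proof identifies the double sum as a truncated mean:
\begin{equation}\label{eq:poisson}
\varphi^B(\alpha)=\frac{\alpha}{K-1}\,\E[\min(Y,B+1)]\;,\qquad Y\sim\mathrm{Poisson}(\mu)\;,\quad \mu=(K-1)\log(1/\alpha)\;.
\end{equation}

\paragraph{Alternative group model.}
Both lemmas use only that the order is uniform given the partition. They thus hold for any fixed partition, even one chosen by an adversary who knows the ranking. In that case, $G^k$ is absent from $S_T$ with probability at most $(1-T/N)^{|G^k|}$. Using this bound in place of \eqref{eq:missing}, Theorem~\ref{thm:main} remains true as soon as each of the $K$ group sizes tends to infinity, however slowly.

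\medskip
The next two corollaries, which are not needed for the theorem, quantify its two limits.

\begin{corollary}\label{cor:rate}
If $\alpha\in(0,1]$ and $T=\lfloor\alpha N\rfloor\ge K$, then for all $B\ge0$
\[
\left|\Pr(\A^B_T\text{ succeeds})-\varphi^B(\alpha)\right|\le\frac{2K+1+2\log(1/\alpha)}{N}+\sum_{k=1}^K(1-\lambda_k)^T\;.
\]
\end{corollary}

\begin{corollary}\label{cor:budget}
For all $B\ge0$,
\[
\varphi^B(1/e)\ge\frac1e\left(1-\frac{(K-1)^{B+1}}{(B+2)!}\right)\;.
\]
\end{corollary}

The last bound slightly sharpens that of \citet{bcsp}, which has $(B+1)!$ in the denominator.

\section{Conclusion and future work}

Once all the groups have appeared, the outcome of the single-threshold algorithm depends only on the positions of the records and false alarms. Their law depends on the groups only through their number. This reduces the analysis to one count, and explains why the proportions are absent from the limit. The argument does rely on the threshold being common to all groups, and we do not address the results of \citet{bcsp} on two groups with distinct thresholds. It would be interesting to find an equally direct treatment of that case.

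\begin{thebibliography}{99}

\bibitem[Benomar et~al.(2024)]{bcsp}
Z.~Benomar, E.~Chzhen, N.~Schreuder, and V.~Perchet.
Addressing bias in online selection with limited budget of comparisons.
\emph{Advances in Neural Information Processing Systems}, 37, 2024. arXiv:2303.09205.

\bibitem[B\'erczi et~al.(2024)]{blsv}
K.~B\'erczi, V.~Livanos, J.~A. Soto, and V.~Verdugo.
Matroid secretary via labeling schemes. arXiv:2411.12069, 2024.

\bibitem[Bruss(2000)]{bruss}
F.~T. Bruss. Sum the odds to one and stop.
\emph{Annals of Probability}, 28(3):1384--1391, 2000.

\bibitem[Correa et~al.(2021)]{correa}
J.~Correa, A.~Cristi, P.~D\"utting, and A.~Norouzi-Fard.
Fairness and bias in online selection.
\emph{International Conference on Machine Learning}, 2021.

\bibitem[Dynkin(1963)]{dynkin}
E.~B. Dynkin. The optimum choice of the instant for stopping a Markov process.
\emph{Soviet Mathematics Doklady}, 4:627--629, 1963.

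\bibitem[Garrod and Morris(2011)]{garrod}
B.~Garrod and R.~Morris. The secretary problem on an unknown poset. arXiv:1107.1379, 2011.

\bibitem[Hodges and Le~Cam(1960)]{hodges}
J.~L. Hodges and L.~Le~Cam. The Poisson approximation to the Poisson binomial distribution.
\emph{Annals of Mathematical Statistics}, 31(3):737--740, 1960.

\bibitem[Lindley(1961)]{lindley}
D.~V. Lindley. Dynamic programming and decision theory.
\emph{Applied Statistics}, 10(1):39--51, 1961.

\bibitem[Ortiz-Angel and Soto(2026)]{ortiz}
M.~Ortiz-Angel and J.~A. Soto. The multiple-choice matroid secretary problem. arXiv:2607.15407, 2026.

\bibitem[Ramsey et~al.(2026)]{ramsey}
D.~M. Ramsey, M.~Kuchta, M.~Morayne, and M.~Sulkowska.
On a secretary problem with two equal-sized pools of candidates. arXiv:2611.24724, 2026.

\bibitem[R\'enyi(1962)]{renyi}
A.~R\'enyi. Th\'eorie des \'el\'ements saillants d'une suite d'observations.
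\emph{Annales de la Facult\'e des Sciences de l'Universit\'e de Clermont-Ferrand}, 8:7--13, 1962.

\bibitem[Soto et~al.(2018)]{stv}
J.~A. Soto, A.~Turkieltaub, and V.~Verdugo.
Strong algorithms for the ordinal matroid secretary problem. arXiv:1802.01997, 2018.

\end{thebibliography}

\appendix

\section{Preliminaries}

We recall the Poisson limit theorem in a quantitative form. The coupling proof is standard and goes back to \citet{hodges}.

\begin{lemma}\label{lem:poisson}
Let $Z$ be a finite sum of independent Bernoulli variables with parameters $p_t$, and let $Y\sim\mathrm{Poisson}(\mu)$ with $\mu\ge0$. For every $1$-Lipschitz function $f$,
\[
|\E[f(Z)]-\E[f(Y)]|\le\sum_tp_t^2+\Big|\sum_tp_t-\mu\Big|\;.
\]
\end{lemma}

\begin{proof}
Since $1-e^{-p_t}\le p_t$, there are independent pairs $(\xi_t,Y_t)$ with $\xi_t\sim\mathrm{Bernoulli}(p_t)$, $Y_t\sim\mathrm{Poisson}(p_t)$, and $\xi_t=1$ whenever $Y_t\ge1$. The two variables have the same mean, so
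\[
\E|\xi_t-Y_t|=2\,\E[(\xi_t-Y_t)^+]=2(p_t-1+e^{-p_t})\le p_t^2\;.
\]
The sum $\sum_tY_t$ is Poisson with mean $\sum_tp_t$. To conclude, note that Poisson variables with means $m\le m'$ can be coupled so that their difference is Poisson with mean $m'-m$.
\end{proof}

\section{Analysis of the single-threshold algorithm}

\subsection{Proof of Lemma \ref{lem:types}}\label{app:types}

\begin{proof}
Condition on the partition and on $x_{t+1},\dots,x_N$. This determines the sets $S_t,\dots,S_N$ and their shortlists, hence the types of all the steps after $t$, while $x_t$ is uniform in $S_t$. Among the $t$ members of $S_t$, one makes step $t$ a record and $K-1$ make it a false alarm. The type of step $t$ therefore has the stated law whatever the later types are, which also proves independence.
\end{proof}

\subsection{Proof of Lemma \ref{lem:count}}

\begin{proof}
All the steps considered here lie in $\{T,\dots,N\}$. Let $W$ be the event that exactly one of them is a record, and that at most $B$ false alarms precede it.

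On $\Ev_T$, no shortlist needs to be completed, so $r_t=1$ if and only if step $t$ is a record or a false alarm. The algorithm then stops at the first record or at the $(B+1)$-th false alarm, whichever comes first. Furthermore, $x_t$ is the best candidate if and only if step $t$ is the last record. Success thus coincides with $W$ on $\Ev_T$, and the two probabilities differ by at most $\Pr(\Ev_T^c)$.

Let $c=\frac{T-1}{(K-1)N}$. By Lemma~\ref{lem:types}, step $t$ is the only record with probability
\[
\frac1t\prod_{s\ne t}\frac{s-1}{s}=\frac1{t-1}\prod_{s=T}^N\frac{s-1}{s}=\frac{T-1}{(t-1)N}=c\,p_t\;.
\]
This event constrains each type separately. Conditionally on it, the types are therefore still independent, and each step $s\ne t$ is a false alarm with probability $\frac{(K-1)/s}{1-1/s}=p_s$. Hence
\[
\Pr(W)=\sum_{t=T}^Nc\,p_t\,\Pr\Big(\sum_{s=T}^{t-1}\xi_s\le B\Big)
=c\,\E\left[\sum_{t=T}^N\xi_t\,\indic{\sum_{s=T}^{t-1}\xi_s\le B}\right]
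=c\,\E[\min(Z,B+1)]\;,
\]
because the sum inside the expectation counts the ones in $(\xi_T,\dots,\xi_N)$ up to and including the $(B+1)$-th.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
Let $T=\lfloor\alpha N\rfloor$, which is at least $K$ for large $N$, and let $Y$ be Poisson with mean $\mu=(K-1)\log(1/\alpha)$. As $N\to\infty$, we have $\Pr(\Ev_T^c)\to0$ by \eqref{eq:missing}, and
\[
\frac{T-1}{N}\to\alpha\;,\qquad
\sum_{t=T}^Np_t=(K-1)\sum_{j=T-1}^{N-1}\frac1j\to\mu\;,\qquad
\sum_{t=T}^Np_t^2\le p_T\sum_{t=T}^Np_t\to0\;.
\]
Lemma~\ref{lem:count}, together with Lemma~\ref{lem:poisson} for $f(z)=\min(z,B+1)$, gives
\[
\lim_{N\to\infty}\Pr(\A^B_T\text{ succeeds})=\frac{\alpha}{K-1}\,\E[\min(Y,B+1)]=\frac{\alpha}{K-1}\sum_{b=0}^B\Pr(Y>b)\;.
\]
Since $\Pr(Y>b)=1-\alpha^{K-1}\sum_{\ell=0}^b\mu^\ell/\ell!$, this limit is $\varphi^B(\alpha)$, which also proves \eqref{eq:poisson}. As $B\to\infty$, it increases to $\frac{\alpha}{K-1}\E[Y]=\alpha\log(1/\alpha)$.
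\end{proof}

\subsection{Proof of Corollary \ref{cor:rate}}

\begin{proof}
The sum $\sum_{j=T-1}^{N-1}1/j$ is within $\frac1{T-1}$ of $\log\frac N{T-1}$. The latter is within $\frac2{T-1}$ of $\log(1/\alpha)$, because $T\le\alpha N<T+1$. Using also $\sum_{j\ge T-1}j^{-2}\le\frac2{T-1}$, we obtain
\[
\sum_{t=T}^Np_t^2+\Big|\sum_{t=T}^Np_t-\mu\Big|\le\frac{2(K-1)^2+3(K-1)}{T-1}\;.
\]
By Lemma~\ref{lem:poisson}, replacing $Z$ with $Y$ in the formula of Lemma~\ref{lem:count} changes it by at most $(2K+1)/N$. Replacing then $(T-1)/N$ with $\alpha$ changes it by at most $\frac{2\mu}{(K-1)N}=\frac{2\log(1/\alpha)}N$. We conclude with \eqref{eq:missing} and \eqref{eq:poisson}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:budget}}

\begin{proof}
Every integer $y\ge0$ satisfies $y-\min(y,B+1)=(y-B-1)^+\le\binom y{B+2}$, and $\E\binom Y{B+2}=\frac{\mu^{B+2}}{(B+2)!}$. Therefore $\E[\min(Y,B+1)]\ge\mu-\frac{\mu^{B+2}}{(B+2)!}$. Substituting into \eqref{eq:poisson} with $\alpha=1/e$, so that $\mu=K-1$, gives the result.
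\end{proof}

\end{document}
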